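\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts,mathtools}

\newcommand*{\id}{{\mathrm{id}}}
\newcommand*{\R}{\mathbb R}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\HH}{\mathbb H}
\newcommand*{\pa}{\partial}
\newcommand*{\rd}{\mathrm{d}}
\newcommand*{\re}{\mathrm{e}}
\newcommand*{\ri}{\mathrm{i}}
\newcommand*{\ep}{\varepsilon}
\newcommand*{\lb}{[\![}
\newcommand*{\rb}{]\!]}
\newcommand*{\cA}{\mathcal A}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cD}{\mathcal D}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cV}{\mathcal V}
\newcommand*{\fM}{\mathfrak M}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Direct linearisation of the Cauchy problem for the non-commutative Kadomtsev--Petviashvili equations: a threefold way}
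\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy problem for the non-commutative Kadomtsev--Petviashvili (KP) equation by direct linearisation. The data are smooth, compactly supported, of any size, and take values in any finite-dimensional real algebra. We construct the scattering kernel from the data, and prove that the solution is unique and exists precisely until a Fredholm determinant acquires a real zero. We then decide the question of global existence for every such algebra. There are three cases, determined by its simple quotients. If they are all $\R$, every solution is global. If one is a complex matrix algebra, or a real matrix algebra of size at least two, an open set of data blows up. In the remaining, quaternionic, case some data blow up, but an open and dense set of data gives global solutions. The same results hold for the lifted modified KP equations of Blower and Malham, which we show to be equivalent to two uncoupled KP equations.
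\end{abstract}
\end{frontmatter}

\section{Introduction}
We study the initial value problem for the non-commutative KP equation and for the lifted modified KP (mKP) equations. Blower and Malham~\cite{BM} proved that both are directly linearisable: a kernel that solves the linearised equation produces a solution of the nonlinear one through a Gelfand--Levitan--Marchenko (GLM) equation. Their theorems take the kernel as given, and guarantee the solution for a short time. They do not say which kernel belongs to given initial data, or how long the solution lasts; see items (2)(c) and (7)(c) in \cite[Section~5]{BM}. We answer both questions for smooth compactly supported data. The answer to the second depends on the algebra in which the field takes its values.

Throughout, $\cA$ is a finite-dimensional unital associative real algebra, realised as a subalgebra of $M_m(\R)$. This includes the complex matrices used in \cite{BM}. With $\pa_x^{-1}\coloneqq\int_{-\infty}^x$, the Cauchy problem for the $\cA$-valued KP equation in potential form is
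\begin{equation}\label{eq:KP}
g_t=g_{xxx}+3\pa_x^{-1}g_{yy}-6g_x^2-6\pa_x^{-1}[g_y,g_x],\qquad g|_{t=0}=\pa_x^{-1}u_0 .
\end{equation}
We take $u_0\in C_c^\infty(\R^2;\cA)$. When $\cA=\R$, the field $u=g_x$ satisfies the KP-II equation.

\begin{definition}[Solution]\label{def:sol}
A \emph{solution on $[0,T]$} is an $\cA$-valued function $g$ such that $g_x$ and $g_y$ are bounded, $\re^{-x}g\in C([0,T];L^2(\R^2))\cap L^\infty(0,T;H^3(\R^2))$, and \eqref{eq:KP} holds in the sense of distributions. A solution is \emph{global} if it is a solution on $[0,T]$ for every $T$.
\end{definition}

The direct linearisation of P\"oppe~\cite{Poppe}, in the non-commutative form of \cite{BM}, has two ingredients.
\begin{enumerate}
\item A matrix kernel $p=p(z,\zeta;y,t)$ that satisfies
\begin{equation}\label{eq:lin}
p_y=p_{zz}-p_{\zeta\zeta},\qquad p_t=4(p_{zzz}+p_{\zeta\zeta\zeta}).
\end{equation}
It defines the semi-additive operator $P$ on $L^2((-\infty,0];\R^m)$ with kernel $p(z+x,\zeta+x;y,t)$.
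\item The GLM equation for an operator $G$ with kernel $\lb G\rb$, from which $g$ is read off:
\begin{equation}\label{eq:GLM}
P=G(\id-P),\qquad g\coloneqq\lb G\rb(0,0),\qquad \tau\coloneqq\det(\id-P).
\end{equation}
\end{enumerate}

We add a third ingredient, a formula for $p$ in terms of $u_0$. Fix a square $K=I\times I$, with $I=[-R,R]$, whose interior contains the support of $u_0$. Write $\omega=(x',y')$ for its points, and set $\cH\coloneqq L^2(K;\R^m)$. Let $U$ be multiplication by $2u_0$ on $\cH$. Let $\cC$ be the causal heat operator on $\cH$, whose kernel is $(4\pi s)^{-1/2}\exp(-(x_1-x_2)^2/4s)$ for $s=y_1-y_2>0$, and zero for $s<0$. This is a Volterra operator, with $\|(\cC U)^n\|\leqslant(2R\|U\|)^n/n!$. Hence
\[
S\coloneqq U(\id+\cC U)^{-1}
\]
exists for all data. For $t>0$ put $\ep\coloneqq1/(12t)$ and
\[
\mathsf k(x,y,t)\coloneqq\ep^{1/3}\Ai\bigl(\ep^{1/3}(\ep y^2-x)\bigr)\exp\bigl(\tfrac23\ep^2y^3-\ep xy\bigr).
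\]
This equals $(2\pi\ri)^{-1}\int\exp(kx+k^2y+4k^3t)\,\rd k$ along a vertical line far to the right. So $\mathsf k_y=\mathsf k_{xx}$ and $\mathsf k_t=4\mathsf k_{xxx}$. Define $\psi(z)\colon\cH\to\R^m$ and $\phi(\zeta)\colon\R^m\to\cH$ by
\[
\psi(z)F\coloneqq\int_K\mathsf k(z-x',y-y',t)F(\omega)\,\rd\omega,\qquad
\bigl(\phi(\zeta)v\bigr)(\omega)\coloneqq\mathsf k(\zeta-x',y'-y,t)\,v .
\]
The scattering kernel of $u_0$ is
\begin{equation}\label{eq:p}
p(z,\zeta;y,t)\coloneqq\psi(z)\,S\,\phi(\zeta).
\end{equation}
Our first result, proved in Section~\ref{sec:KP}, shows that it solves the Cauchy problem.

\begin{theorem}[Cauchy problem]\label{thm:Cauchy}
Let $u_0\in C_c^\infty(\R^2;\cA)$, and define $p$, $g$ and $\tau$ by \eqref{eq:p} and \eqref{eq:GLM}. Set
\[
T^*\coloneqq\inf\bigl\{t>0:\ \tau(x,y,t)=0\text{ for some }(x,y)\in\R^2\bigr\},\qquad\inf\emptyset\coloneqq\infty .
\]
\begin{enumerate}
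\item[(i)] For all $t>0$, the kernel $p$ satisfies \eqref{eq:lin} and $P$ is trace class. On $\CC^2\times\{\operatorname{Re}t>0\}$ the function $\tau$ is holomorphic and $g$ is meromorphic. Wherever $\tau\neq0$ we have $(g_t-g_{xxx}+6g_x^2)_x=3g_{yy}-6[g_y,g_x]$.
\item[(ii)] We have $T^*>0$, and for each $T<T^*$ the function $g$ is the unique solution of \eqref{eq:KP} on $[0,T]$.
\item[(iii)] If $T^*<\infty$, then $\tau(\cdot,\cdot,T^*)$ has a zero in $\R^2$, and $\|g_x(t)\|_{L^\infty}\to\infty$ as $t\uparrow T^*$.
\end{enumerate}
\end{theorem}

By the theorems of Wedderburn and Frobenius, the quotient of $\cA$ by its radical is a direct sum of algebras $M_n(\R)$, $M_n(\CC)$ and $M_n(\HH)$, where $\HH$ denotes the quaternions. We call these the \emph{factors} of $\cA$. Fix a non-empty bounded open set $\Omega\subset\R^2$, and give $\cD\coloneqq C_c^\infty(\Omega;\cA)$ the uniform norm. Our main result, proved in Section~\ref{sec:three}, is the following classification.

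\begin{theorem}[Threefold way]\label{thm:three}
Exactly one of the following cases occurs.
\begin{enumerate}
\item[(a)] Every factor is $\R$. Then every $u_0\in\cD$ has a global solution.
\item[(b)] Every factor is $\R$ or of the form $M_n(\HH)$, and at least one is of the latter kind. Then for each $T>0$ some $u_0\in\cD$ has $T^*\leqslant T$. However, there is an open set $\mathcal U\subset\cD$ of data with global solutions, which is dense in the following strong sense. For every $u_0\in\cD$ there is a finite-dimensional subspace $\cV\subset\cD$ such that $u_0+v\in\mathcal U$ for almost every small $v\in\cV$. If all the factors are quaternionic, the solutions with data in $\mathcal U$ satisfy
\begin{equation}\label{eq:decay}
\|g(t)\|_{L^\infty}=O(t^{-2/3}),\qquad\|g_x(t)\|_{L^\infty}=O(t^{-1})\qquad\text{as }t\to\infty.
\end{equation}
\item[(c)] Some factor is $M_n(\R)$ with $n\geqslant2$, or $M_n(\CC)$ with $n\geqslant1$. Then for each $T>0$ there is a non-empty open subset of $\cD$ on which $T^*\leqslant T$.
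\end{enumerate}
\end{theorem}

Triangular real matrices and Grassmann algebras fall under (a), and the full complex matrix algebras of \cite{BM} under (c). The idea behind the theorem is a count of codimensions. An operator of index zero fails to be invertible in real codimension $1$, $2$ or $4$, according as it is real, complex or quaternionic, whereas $(x,y,t)$ supplies only three parameters. Such counts go back to von Neumann and Wigner~\cite{NW}, and the name of the theorem is borrowed from Dyson~\cite{Dyson}. The count alone proves nothing here, as the real scalar case shows. We must prove that the data move the operator transversally, that zeros do occur, and that none enter from infinity.

With $\mathrm D\coloneqq\pa_x^{-1}\pa_y$ and $\{\cdot,\cdot\}$ the anti-commutator, the lifted mKP equations of \cite{BM} are
\begin{subequations}\label{eq:lifted}
\begin{align}
h_x&=g_y-[g,f],\label{eq:l1}\\
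h_y&=\tfrac13(g_t-g_{xxx})+\{g_x,f+g^2\}-[g,\mathrm D(f+g^2)],\label{eq:l2}\\
\mathrm D\pa_y(f+g^2)&=\tfrac13(f_t-f_{xxx})+\{f_x,f+g^2\}+\{g,h_y\}-[g_x,h_x]-[f,\mathrm D(f+g^2)].\label{eq:l3}
\end{align}
\end{subequations}
Our last result, proved in Section~\ref{sec:mKP}, carries both theorems over to this system.

\begin{theorem}[Lifted mKP equations]\label{thm:mKP}
Suppose that $h,g,f$ are smooth for $t>0$, and that they and all their derivatives are $O(\re^x)$ as $x\to-\infty$, locally uniformly in $(y,t)$. Set $2g^\pm\coloneqq\pa_x^{-1}(f+g^2)\pm g$. Then \eqref{eq:lifted} holds if and only if $h=\pa_x^{-1}(g_y-[g,f])$ and both $g^+$ and $g^-$ satisfy the KP equation.

Consequently, for $u_0^\pm\in C_c^\infty(\R^2;\cA)$, the system \eqref{eq:lifted} with data $g_0=\pa_x^{-1}(u_0^+-u_0^-)$ and $f_0=u_0^++u_0^--g_0^2$ has a unique solution for which $g^\pm$ obey Definition~\ref{def:sol}. Its lifespan is $\min\{T^*(u_0^+),T^*(u_0^-)\}$, and Theorem~\ref{thm:three} holds for the pairs $(u_0^+,u_0^-)$, with \eqref{eq:decay} applying to $g^\pm$.
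\end{theorem}

We now place these results among earlier work. Dressing by a GLM equation is due to Zakharov and Shabat~\cite{ZS}, and Grammian solutions of the non-commutative KP equation were verified by Gilson and Nimmo~\cite{GN}. Blower and Malham have since extended \cite{BM} to the whole non-commutative KP hierarchy~\cite{BM2}, and developed a linear systems version~\cite{BM3}. Dai and Sheng~\cite{DS} give Fredholm determinant solutions of the mKP hierarchy, and Rodriguez~\cite{Rod} gives a general dressing framework that includes the matrix KP equation. All these constructions begin from linear data.

Much more is known for real scalar fields. Inverse scattering for KP-II is due to Ablowitz, Bar Yaacov and Fokas~\cite{ABF}, and global well-posedness to Bourgain~\cite{Bourgain}; also see Molinet, Saut and Tzvetkov~\cite{MST}, and Chen~\cite{Chen} for scattering. Case (a) of Theorem~\ref{thm:three} rests on Bourgain's theorem. The work closest to Theorem~\ref{thm:Cauchy} is that of Quastel and Rodriguez~\cite{QRod}, who represent the solution of the real scalar KP-II problem by an Airy path integral. We claim no novelty for an Airy representation in that case. Formula \eqref{eq:p} is modelled on the Brownian scattering operator of Matetski, Quastel and Remenik~\cite{MQR}, whose determinants Quastel and Remenik~\cite{QR} linked to the matrix KP equation. The operator of Section~\ref{sec:Green} is, up to sign and scaling, the extended Airy kernel of Pr\"ahofer and Spohn~\cite{PS}. The passage between the two forms follows Borodin, Corwin and Remenik~\cite{BCR}. Our proofs use no probability.

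For the Korteweg--de Vries equation, meromorphic solutions of the Cauchy problem were obtained by Grudsky and Rybkin~\cite{GR}, and complex blow-up by Birnir~\cite{Birnir}. Cobb, Kasman, Serna and Sparkman~\cite{CKSS} found that a quaternionic one-soliton of that equation is singular only if it is conjugate to a complex one. This anticipates case (b) for an explicit family of solutions.

The contributions of this paper are:
\begin{enumerate}
\item[(1)] The solution of the large-data Cauchy problem over any $\cA$, with uniqueness and the exact lifespan;
\item[(2)] Global existence and decay for an open dense set of quaternionic data, with no smallness assumption;
\item[(3)] Stable blow-up for real and complex matrices, which completes the classification;
\item[(4)] The decoupling of the lifted mKP equations.
\end{enumerate}

Section~\ref{sec:Green} introduces the operator on which all the proofs depend. Sections~\ref{sec:KP}, \ref{sec:three} and \ref{sec:mKP} prove the three theorems in turn, and Section~\ref{sec:discussion} records consequences and limitations. An algebraic verification is deferred to \ref{app:alg}, and the real scalar case to \ref{app:real}.

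\section{Airy Green operator}\label{sec:Green}
The operator $P$ is hard to estimate as $t\to0$ or $(x,y)\to\infty$. We therefore replace the GLM equation by an equivalent equation on the fixed square $K$. Its parameter ranges over the closed half-space $\fM\coloneqq[0,\infty)\times\R^2$. A point $(x,y,t)$ with $t>0$ corresponds to
\begin{equation}\label{eq:mu}
\mu=(\ep,\alpha,\beta)=\bigl(1/(12t),\,-\ep y,\,\ep^2y^2-\ep x\bigr).
\end{equation}
This is a diffeomorphism onto the interior of $\fM$. The boundary $\ep=0$ represents $t=\infty$.

For $\mu\in\fM$ set
\[
c(y')\coloneqq2\alpha y'+\ep y'^2,\qquad Z\coloneqq x'+c(y'),\qquad w\coloneqq\ep Z+\beta,\qquad L=L_{\ep,\beta}\coloneqq-\pa_Z^2+\ep Z+\beta .
\]
Under \eqref{eq:mu} we have $w=\ep(x'-x)+\ep^2(y'-y)^2$. The operator $L$ is essentially self-adjoint on $C_c^\infty(\R)$ and has no eigenvalues. For $\ep>0$ it is diagonalised by the functions $a_E(Z)\coloneqq\ep^{-1/6}\Ai(\ep^{-2/3}(w-E))$, with spectral measure $\rd E$; see \cite{AH}. Define
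\[
e_s(E)\coloneqq\begin{cases}\re^{-sE},&s>0,\ E>0,\\-\re^{-sE},&s<0,\ E<0,\\0,&\text{otherwise.}\end{cases}
\]
For $E\neq0$ this is the decaying fundamental solution of $\pa_s+E$.

\begin{definition}[Airy Green operator]\label{def:G}
Extend $F\in\cH$ by zero, and regard $F(y')$ as a function of $Z\in\R$. Then $\cG_\mu F$ is the restriction to $K$ of
\begin{equation}\label{eq:G}
y_1\mapsto\int_Ie_{y_1-y_2}(L)\,F(y_2)\,\rd y_2 .
\end{equation}
The \emph{singular set} of $U$ is $\Sigma(U)\coloneqq\{\mu\in\fM:\id+\cG_\mu U\text{ is not invertible}\}$.
\end{definition}

The kernel of $\cG_\mu$ is real and scalar. For $\ep>0$ it is $\int e_{y_1-y_2}(E)a_E(Z_1)a_E(Z_2)\,\rd E$. Under \eqref{eq:mu} it is unchanged when $\omega_1$, $\omega_2$ and $(x,y)$ are translated together. We refer to this as \emph{translation covariance}.

\begin{lemma}[Compactness]\label{lem:G}
Each $\cG_\mu$ is Hilbert--Schmidt. The map $\mu\mapsto\cG_\mu$ is norm continuous on $\fM$, and $\|\cG_\mu\|\to0$ as $\mu\to\infty$. In particular, $\Sigma(U)$ is compact, and $(\id+\cG_\mu U)^{-1}$ is uniformly bounded on any closed subset of $\fM$ disjoint from $\Sigma(U)$.
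\end{lemma}
\begin{proof}
We may take $m=1$. Let $\sigma_d$ be translation by $d$ on $L^2(\R)$, and put $s=y_1-y_2\neq0$. As an integral operator in $y'$, the operator $\cG_\mu$ has the operator-valued kernel
\[
B(y_1,y_2)=D\bigl(\ep,\beta+\ep c(y_1)\bigr)\,\sigma_d\,1_I,\qquad D(\ep,\beta)\coloneqq1_I\,e_s(L_{\ep,\beta}),\qquad d=s\bigl(2\alpha+\ep(y_1+y_2)\bigr).
\]
We have $\|B\|\leqslant1$ and $\|\cG_\mu\|^2\leqslant\iint\|B\|^2\,\rd y_1\rd y_2$, and similarly for differences.

Since $\Ai(r)^2\leqslant C|r|^{-1/2}$, we have $a_E^2\leqslant C|E-w|^{-1/2}$. For $\ep=0$ the spectral density $(2\pi)^{-1}(E-\beta)_+^{-1/2}$ obeys the same bound. Hence
\begin{equation}\label{eq:HS}
\|B(y_1,y_2)\|_{\mathrm{HS}}^2\leqslant C\int_I\int_\R\re^{-2|sE|}\,|E-w(x_1,y_1)|^{-1/2}\,\rd E\,\rd x_1 .
\end{equation}
The inner integral is at most $C|s|^{-1/2}$, and tends to zero as $|w|\to\infty$. In particular $\cG_\mu$ is Hilbert--Schmidt.

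Next we show that $D$ is norm continuous. Let $(\ep_n,\beta_n)\to(\ep,\beta)$. The operators $L_n$ converge to $L$ on a common core, hence in the strong resolvent sense. The function $e_s$ is continuous except at $0$, which is not an eigenvalue of $L$, and it vanishes at infinity. So $e_s(L_n)\to e_s(L)$ strongly~\cite[Section~VIII.7]{RS}, and $D_n^*\to D^*$ strongly. Since $Ee_s(E)$ is bounded, the $D_n$ and $D$ map the unit ball into one bounded subset of $H^2(I)$. For unit vectors $F_n$, the sequence $(D_n-D)F_n$ is therefore relatively compact and weakly null. Thus $\|D_n-D\|\to0$. As $D$ is compact, $B$ is norm continuous in $\mu$, and dominated convergence gives the continuity of $\cG_\mu$.

Finally let $\mu_n\to\infty$. After passing to a subsequence, there are two cases.

Suppose $(\ep,\ep\alpha,\beta)\to\infty$. Then the coefficient vector of the polynomial $w=\ep x'+\ep^2y'^2+2\ep\alpha y'+\beta$ tends to infinity. Normalising it and passing to a further subsequence shows that $|w|\to\infty$ almost everywhere on $K$. By \eqref{eq:HS} and dominated convergence, $\|\cG_{\mu_n}\|\to0$.

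Suppose $(\ep,\ep\alpha,\beta)$ is bounded. Then $|\alpha|\to\infty$, so $|d|\to\infty$ and $1_I\sigma_{-d}\to0$ strongly. The operators $D(\ep,\beta+\ep c(y_1))$ stay in a norm-compact set of compact operators. Hence $\|B\|=\|1_I\sigma_{-d}D^*\|\to0$, and again $\|\cG_{\mu_n}\|\to0$.\qed
\end{proof}

We now connect $\cG_\mu$ with the heat operator. For $\ep>0$ put $Y\coloneqq y'-y$ and $\theta\coloneqq Yw-\frac13\ep^2Y^3$. For $\ep=0$ put $\theta\coloneqq\alpha x'+(\alpha^2+\beta)y'$. In both cases the chain rule gives
\begin{equation}\label{eq:gauge}
\re^{-\theta}(\pa_{y'}-\pa_{x'}^2)\re^{\theta}=\pa_{y'}\big|_Z+L .
\end{equation}
We also need the following identity~\cite[Lemma~2.6]{Okounkov}, valid for $\sigma>0$:
\begin{equation}\label{eq:Ok}
\int_\R\re^{\sigma r}\Ai(r+r_1)\Ai(r+r_2)\,\rd r=\frac1{\sqrt{4\pi\sigma}}\exp\Bigl(\frac{\sigma^3}{12}-\frac{\sigma(r_1+r_2)}2-\frac{(r_1-r_2)^2}{4\sigma}\Bigr).
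\end{equation}
For $t>0$ define
\[
\Pi\coloneqq\int_{-\infty}^x\phi(z)\psi(z)\,\rd z,\qquad\Gamma\coloneqq\id+(\cC-\Pi)U,\qquad A(\omega)\coloneqq\ep^{1/3}\Ai(\ep^{-2/3}w).
\]
As $z\to-\infty$, the norms of $\phi(z)$, $\psi(z)$ and their derivatives are $O(\exp(-c|z|^{3/2}))$. This holds locally uniformly for complex $y$ and $\operatorname{Re}t>0$, since then $|\arg\ep^{1/3}|<\pi/6$. So $\Pi$ is a holomorphic trace-class function on $\CC^2\times\{\operatorname{Re}t>0\}$. For an operator $M$ on $\cH$, we write $\langle A,MA\rangle$ for the matrix $v\mapsto\int_KA\,M(Av)\,\rd\omega$.

\begin{lemma}[Reduction of the GLM equation]\label{lem:red}
For $t>0$ the operator $P$ is trace class, and
\begin{equation}\label{eq:tau}
\cC-\Pi=\re^\theta\cG_\mu\re^{-\theta},\qquad\tau=\det(\id-\Pi S)=\det\bigl(\Gamma(\id+\cC U)^{-1}\bigr).
\end{equation}
Hence $\tau(x,y,t)=0$ if and only if $\mu\in\Sigma(U)$. When $\tau\neq0$,
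\begin{equation}\label{eq:g}
g=\psi(x)U\Gamma^{-1}\phi(x)=\bigl\langle A,U(\id+\cG_\mu U)^{-1}A\bigr\rangle,\qquad\tr g=-\pa_x\log\tau .
\end{equation}
\end{lemma}
\begin{proof}
With $E=\ep z$, the kernels of $\phi(x+z)$ and $\psi(x+z)$ are $\ep^{1/2}a_E\re^{\theta-EY}$ and $\ep^{1/2}a_E\re^{-\theta+EY}$. So, with $s=y_1-y_2$, the kernel of $\Pi$ is
\[
\re^{\theta(\omega_1)-\theta(\omega_2)}\int_{-\infty}^0\re^{-sE}a_E(Z_1)a_E(Z_2)\,\rd E .
\]
For $s>0$, the same expression with the integral taken over $\R$ equals the kernel of $\cC$. This is \eqref{eq:Ok} with $\sigma=\ep^{2/3}s$ and $r_i=\ep^{-2/3}w(\omega_i)$. Subtracting gives the first identity in \eqref{eq:tau}.

Define $\hat\psi F\coloneqq\psi(x+\cdot)F$ and $\hat\phi f\coloneqq\int_{-\infty}^0\phi(x+\zeta)f(\zeta)\,\rd\zeta$. These are Hilbert--Schmidt operators, with $P=\hat\psi S\hat\phi$ and $\Pi=\hat\phi\hat\psi$. Hence $P$ is trace class, $\tau=\det(\id-\Pi S)$, and $G=\hat\psi S(\id-\Pi S)^{-1}\hat\phi$. Now $\id-\Pi S=\Gamma(\id+\cC U)^{-1}$, so $S(\id-\Pi S)^{-1}=U\Gamma^{-1}$. The factor $\re^\theta$ commutes with $U$, and the kernels of $\phi(x)$ and $\psi(x)$ are $A\re^{\theta}$ and $A\re^{-\theta}$. This gives both formulae for $g$. The formula for $\tr g$ follows from $\Pi_x=\phi(x)\psi(x)$.\qed
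\end{proof}

\begin{remark}[Smoothness]\label{rmk:smooth}
By \eqref{eq:tau}, $\cG_\mu$ is smooth in $\mu$ for $\ep>0$. For $\ep=0$ the Fourier transform shows that $\cG_\mu$ is $\re^{-\theta}\cC\re^\theta$ minus the operator with kernel
\[
\frac1{2\pi}\int_{k^2<-\beta}\exp\bigl(\ri k(x_1-x_2+2\alpha s)-s(k^2+\beta)\bigr)\,\rd k .
\]
So $\cG_\mu$ is smooth on $\{\ep=0,\ \beta<0\}$. For $\beta\geqslant0$ the correction vanishes and $\cG_\mu U$ is conjugate to $\cC U$. Hence $\{\ep=0,\ \beta\geqslant0\}$ does not meet $\Sigma(U)$.
\end{remark}

\begin{lemma}[Airy profile]\label{lem:A}
We have $\|A\|^2\leqslant C\min\{1,\ep^{2/3}\}$ uniformly in $(x,y)$, where the norm is that of $L^2(K)$. For each $\kappa>0$,
\begin{equation}\label{eq:weight}
\iint_{\R^2}\re^{-\kappa x}\|A\|^2\,\rd x\,\rd y=\frac{\re^{\kappa^3t}}{2\kappa}\int_K\re^{-\kappa x'}\,\rd\omega .
\end{equation}
For each $(x,y)$, we have $\langle A,UA\rangle\to\pa_x^{-1}u_0$ as $t\downarrow0$.
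\end{lemma}
\begin{proof}
Identity \eqref{eq:weight} follows by integrating in $x$, using \eqref{eq:Ok} with $r_1=r_2=0$, and then evaluating a Gaussian integral in $y$.

Let $J(\rho)\coloneqq\int_\R\Ai(\rho+\eta^2)^2\,\rd\eta$. By \eqref{eq:Ok}, $\int\re^{\sigma\rho}J(\rho)\,\rd\rho=\re^{\sigma^3/12}/(2\sigma)$. Since $\int\re^{\sigma r}\Ai(r)\,\rd r=\re^{\sigma^3/3}$, we obtain $J(\rho)=\frac12\int_{2^{2/3}\rho}^\infty\Ai(r)\,\rd r$. Thus $J$ is bounded, with limits $\frac12$ at $-\infty$ and $0$ at $+\infty$.

The substitution $\eta=\ep^{2/3}Y$ gives $\int_\R A^2\,\rd y'=J(\ep^{1/3}(x'-x))$, so $\|A\|^2\leqslant C$. The bound $C\ep^{2/3}$ holds because $\Ai$ is bounded. Now fix $(x,y)$ and $\delta>0$, and let $\ep\to\infty$. On the part of $K$ where $|Y|\geqslant\delta$, the function $A$ tends to zero uniformly. On the rest, $U(x',y')=U(x',y)+O(\delta)$. Therefore $\langle A,UA\rangle$ has the same limit as $\int_I J(\ep^{1/3}(x'-x))U(x',y)\,\rd x'$. This limit is $\frac12\int_{-\infty}^xU(x',y)\,\rd x'$.\qed
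\end{proof}

\section{Non-commutative KP equation}\label{sec:KP}
We first establish uniqueness. We use the dissipation of the linear flow in an exponentially weighted space, a device familiar from the stability theory of line solitons~\cite{Mizumachi}.

\begin{lemma}[Uniqueness]\label{lem:unique}
Two solutions of \eqref{eq:KP} on $[0,T]$ with the same data coincide.
\end{lemma}
\begin{proof}
Let $q$ be the difference of the solutions and $\bar g$ their mean. The difference of the terms $g_x^2$ is $\{\bar g_x,q_x\}$. The difference of the commutators is
\[
[\bar g_y,q_x]+[q_y,\bar g_x]=\pa_x[\bar g_y,q]+\pa_y[q,\bar g_x].
\]
Put $v\coloneqq\re^{-x}q$ and $\pa\coloneqq\pa_x+1$, which has symbol $\xi=1+\ri k$. Then $v_t\in L^\infty(0,T;L^2)$ and
\[
v_t=(\pa^3+3\pa^{-1}\pa_y^2)v-6\{\bar g_x,\pa v\}-6[\bar g_y,v]-6\pa^{-1}\pa_y[v,\bar g_x].
\]
The symbol of $\pa^3+3\pa^{-1}\pa_y^2$ has real part $1-3k^2-3\eta^2/|\xi|^2$, where $\eta$ is dual to $y$. Take the $L^2$ inner product with $v$, and in the last term move $\pa^{-1}\pa_y$ onto $v$. As $\bar g_x$ and $\bar g_y$ are bounded,
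\[
\tfrac12\tfrac{\rd}{\rd t}\|v\|^2+3\|v_x\|^2+3\|\pa^{-1}v_y\|^2\leqslant C\|v\|\bigl(\|v\|+\|v_x\|+\|\pa^{-1}v_y\|\bigr).
\]
Young's and Gr\"onwall's inequalities give $v=0$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:Cauchy}]
(i) We have $\psi_y=\psi_{zz}$, $\psi_t=4\psi_{zzz}$, $\phi_y=-\phi_{\zeta\zeta}$ and $\phi_t=4\phi_{\zeta\zeta\zeta}$, while $S$ is constant. This gives \eqref{eq:lin}. The holomorphy of $\Pi$ and Lemma~\ref{lem:red} show that $\tau$ is holomorphic and $g$ is meromorphic. Note that $\tau\to1$ as $x\to-\infty$. That $g$ satisfies the equation is the content of \cite[Theorem~1]{BM}. We verify it in \ref{app:alg}, together with the integrated form \eqref{eq:KP} for $0<t<T^*$.

At real points $g$ lies in $\cA$. To see this, replace $U$ by $\lambda U$ in \eqref{eq:g}. For small real $\lambda$ the Neumann series has its values in $\cA$, and the dependence on $\lambda$ is meromorphic.

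(ii) The set $\Sigma(U)$ is compact, so $\ep$ is bounded on it and $T^*>0$. Fix $T<T^*$. The closed set $\{\ep\geqslant1/(12T)\}$ misses $\Sigma(U)$. By Lemma~\ref{lem:G}, $\cG_\mu$ and $(\id+\cG_\mu U)^{-1}$ are uniformly bounded for $(x,y)\in\R^2$ and $0<t\leqslant T$.

The second formula for $g$ in \eqref{eq:g} involves only the restrictions of $A$ and $\cG_\mu$ to the support of $U$. By translation covariance, a small translation of $(x,y)$ therefore has the same effect on $g$ as replacing $U$ by a translate. So each spatial derivative $\pa^\gamma g$ is a finite sum of terms $\langle A,MA\rangle$, where $M$ is a product of factors $\cG_\mu$, $(\id+\cG_\mu U)^{-1}$ and derivatives of $U$. Hence
\begin{equation}\label{eq:bound}
|\pa^\gamma g(x,y,t)|\leqslant C_{\gamma,T}\|A\|^2\qquad\text{for }(x,y)\in\R^2,\ 0<t\leqslant T.
\end{equation}
By Lemma~\ref{lem:A}, all spatial derivatives of $g$ are bounded, and $\re^{-\kappa x}g\in L^\infty(0,T;H^k)$ for all $\kappa>0$ and all $k$.

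The equation now shows that $\re^{-x}g_t\in L^\infty(0,T;L^2)$. So $\re^{-x}g(t)$ has a limit in $L^2$ as $t\downarrow0$, which we identify pointwise. We have
\[
|g-\langle A,UA\rangle|\leqslant C\|A\|^2\|\cG_\mu\|\to0
\]
by Lemma~\ref{lem:G}. Lemma~\ref{lem:A} then gives $g\to\pa_x^{-1}u_0$. Thus $g$ is a solution on $[0,T]$, and it is unique by Lemma~\ref{lem:unique}.

(iii) If $T^*<\infty$, then $\ep$ attains its positive maximum on the compact set $\Sigma(U)$. So $\tau(x_*,y_*,T^*)=0$ at some real point. The entire function $\tau(\cdot,y_*,T^*)$ is not identically zero. Hence $\tr g_x=-\pa_x^2\log\tau$ has a double pole at $x_*$ on this line. At nearby points $x\neq x_*$, the function $g_x(x,y_*,t)$ is continuous at $t=T^*$. It follows that $\|g_x(t)\|_{L^\infty}\to\infty$.\qed
\end{proof}

In particular, $T^*$ does not depend on the choice of $K$ or on the matrix realisation of $\cA$.

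\section{Threefold way}\label{sec:three}
In this section $K$ contains $\overline\Omega$ in its interior, and we work with $U=2u_0$. Let $\pi_j$ be the projection of $\cA$ onto its $j$th factor $M_{n_j}(\mathbb K_j)$. We let that factor act on $\mathbb K_j^{n_j}$, viewed as a real inner product space. Lemma~\ref{lem:factors} reduces the problem to the individual factors.

\begin{lemma}[Factors]\label{lem:factors}
Realise $\cA$ by its left regular representation. Then $\Sigma(U)=\bigcup_j\Sigma(\pi_jU)$. In particular, $T^*(u_0)=\min_jT^*(\pi_ju_0)$.
\end{lemma}
\begin{proof}
Choose a basis adapted to a composition series. Then $U$ is block triangular. The diagonal blocks are the $\pi_jU$ acting on the simple modules $\mathbb K_j^{n_j}$, and each of them occurs. As $\cG_\mu$ is scalar, $\id+\cG_\mu U$ is block triangular too. Its diagonal blocks are Fredholm of index zero, so it is invertible exactly when they all are.\qed
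\end{proof}

For $\mu\in\fM$ let
\[
\mathcal N\coloneqq\ker(\id+\cG_\mu U),\qquad\mathcal N^*\coloneqq\ker(\id+\cG_\mu^*U^{\mathrm T}).
\]
The orthogonal complement of the range of $\id+\cG_\mu U$ consists of the vectors $\chi$ with $\chi+U^{\mathrm T}\cG_\mu^*\chi=0$. The map $\chi\mapsto\Phi=\cG_\mu^*\chi$ is a bijection from this space onto $\mathcal N^*$. For a perturbation $W$ of $U$ we have
\begin{equation}\label{eq:pair}
\langle\chi,\cG_\mu W\Psi\rangle=\langle\Phi,W\Psi\rangle .
\end{equation}
The next lemma lets us control this pairing. By a \emph{free segment} we mean a horizontal open segment in $\Omega$ that lies strictly above the support of $U$. Such segments exist because the support is a compact subset of $\Omega$.

\begin{lemma}[Null vectors]\label{lem:null}
Let $\mu\in\fM$. Every non-zero element of $\mathcal N$ or $\mathcal N^*$ is smooth near a free segment, real analytic along it, and not identically zero on it.
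\end{lemma}
\begin{proof}
Let $0\neq\Psi\in\mathcal N$ and $F\coloneqq U\Psi$. Use \eqref{eq:G} to extend $\Psi=-\cG_\mu F$ to a function of $y'\in I$ with values in $L^2(\R_Z)$. Since $\int|Ee_s(E)|\,\rd s\leqslant1$, the spectral theorem and Young's inequality show that $\Psi'$ and $L\Psi$ lie in $L^2(I;L^2)$. Moreover,
\[
\Psi'+L\Psi=-F,\qquad\|F(y')\|\leqslant C\|\Psi(y')\|.
\]
We claim that $\Psi(y')\neq0$ for every $y'\in I$. We use the logarithmic convexity argument of Agmon and Nirenberg~\cite{AN}. On an interval where $\Psi\neq0$, put $N\coloneqq\langle L\Psi,\Psi\rangle/\|\Psi\|^2$. Spectral truncation of $L$ shows that $\langle L\Psi,\Psi\rangle$ is absolutely continuous, with derivative $2\langle L\Psi,\Psi'\rangle$. Hence
\[
N'=-2\,\frac{\|(L-N)\Psi\|^2+\langle(L-N)\Psi,F\rangle}{\|\Psi\|^2}\leqslant\frac{C^2}2,\qquad(\log\|\Psi\|)'\geqslant-N-C .
\]
So $\Psi$ cannot reach zero as $y'$ increases. The argument did not use the sign of $L$. Replacing $(y',L)$ by $(-y',-L)$ gives the same conclusion as $y'$ decreases, and proves the claim.

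Above the support of $U$ we have $F=0$. There $\re^\theta\Psi$ solves the heat equation, by \eqref{eq:gauge}. So $\Psi$ is smooth there, and real analytic on each whole horizontal line. Being non-zero on the line, it cannot vanish on a segment of it.

An element $\Phi\in\mathcal N^*$ satisfies $-\Phi'+L\Phi=-U^{\mathrm T}\Phi$. The same argument applies, with the backward heat equation for $\re^{-\theta}\Phi$.\qed
\end{proof}

We next show that singularities occur.

\begin{lemma}[Complex singular data]\label{lem:exist}
For each $\mu$ with $\ep>0$, there is $U\in C_c^\infty(\Omega;\CC)$ with $\mu\in\Sigma(U)$. The same holds with $\CC$ replaced by $M_n(\CC)$ or $M_n(\HH)$, or by $M_n(\R)$ with $n\geqslant2$.
\end{lemma}
\begin{proof}
Choose $\omega_1,\omega_2\in\Omega$ with the same value of $Z$ and with $s=y_1-y_2>0$. The kernel of $\cG_\mu$ is continuous near $(\omega_1,\omega_2)$ and $(\omega_2,\omega_1)$. Its values at these points are
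\[
\int_0^\infty\re^{-sE}a_E(Z)^2\,\rd E>0\qquad\text{and}\qquad-\int_{-\infty}^0\re^{sE}a_E(Z)^2\,\rd E<0 .
\]
If $W_1,W_2\geqslant0$ are bump functions concentrated near $\omega_1,\omega_2$, then $\tr(\cG_\mu W_1\cG_\mu W_2)<0$. So $\tr\bigl((\cG_\mu W)^2\bigr)\neq0$ for at least one $W$ among $W_1$, $W_2$ and $W_1+W_2$. By Lidskii's theorem, $\cG_\mu W$ has an eigenvalue $\lambda\in\CC\setminus\{0\}$. Take $U=-W/\lambda$. For the other algebras, embed $\CC$ as scalar matrices or as a real $2\times2$ block.\qed
\end{proof}

The next two lemmas show that singularities can be made stable.

\begin{lemma}[Real matrices]\label{lem:real}
Let $n\geqslant2$ and $t_0>0$. There is a non-empty open subset of $C_c^\infty(\Omega;M_n(\R))$ on which $T^*\leqslant t_0$.
\end{lemma}
\begin{proof}
Fix a point $(x,y,t_0)$, and choose $U$ singular there by Lemma~\ref{lem:exist}. Take bases $\Psi_1,\ldots,\Psi_r$ of $\mathcal N$ and $\Phi_1,\ldots,\Phi_r$ of $\mathcal N^*$. By \eqref{eq:tau}, the value of $\tau$ for the datum $U$ is the determinant of $(\id+\cG_\mu U)\,\re^{-\theta}(\id+\cC U)^{-1}\re^\theta$. The second factor is invertible. Its variation with $U$ contributes nothing to the pairing with the vectors $\chi$. The Schur complement formula and \eqref{eq:pair} therefore give
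\begin{equation}\label{eq:Schur}
\tau[U+\delta W]=c_0\,\delta^r\det\bigl(\langle\Phi_i,W\Psi_j\rangle\bigr)+O(\delta^{r+1}),
\end{equation}
with $c_0\neq0$ independent of $W$.

Take points $\omega_1,\ldots,\omega_r$ on a free segment, and vectors $v_k,v_k'\in\R^n$. By Lemma~\ref{lem:null}, the functionals $\Psi\mapsto v\cdot\Psi(\omega)$ separate the points of $\mathcal N$, and likewise for $\mathcal N^*$. So $\det(v_k\cdot\Psi_j(\omega_k))$ and $\det(v_k'\cdot\Phi_i(\omega_k))$ are real analytic functions of these choices, and neither is identically zero. Choose the points and vectors so that both are non-zero.

Let $W=\sum_kb_kW_k\,v_k'v_k^{\mathrm T}$, where $b_k=\pm1$ and $W_k$ is a smooth approximation to the point mass at $\omega_k$. The determinant in \eqref{eq:Schur} is then close to $b_1\cdots b_r$ times the product of the two determinants above. It can therefore be given either sign. So some datum has $\tau(x,y,t_0)<0$. This is an open condition. Since $\tau\to1$ as $x\to-\infty$, it forces a real zero at time $t_0$.\qed
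\end{proof}

\begin{lemma}[Complex matrices]\label{lem:complex}
Let $n\geqslant1$ and $t_0>0$. There is a non-empty open subset of $C_c^\infty(\Omega;M_n(\CC))$ on which $T^*\leqslant t_0$.
\end{lemma}
\begin{proof}
Fix $t=t_0$ and write $\rho=(x,y)$. Consider the compact operators $\cG_\mu U$ on the complex space $L^2(K;\CC^n)$, as functions of $(\rho,U)$. By Lemma~\ref{lem:exist}, one of them has the eigenvalue $-1$. Surround $-1$ by a small disc that excludes zero and the other eigenvalues. For nearby $(\rho,U)$ the total multiplicity in the disc is constant. Choose a nearby $(\rho_1,U_1)$ at which the number of distinct eigenvalues in the disc is maximal.

Near $(\rho_1,U_1)$ none of these eigenvalues can split. Each is given by $\lambda(\rho,U)=\tr(\cG_\mu UQ)/\tr Q$, where $Q$ is its Riesz projection. Fix one of them. It is non-zero, jointly continuous, smooth in $\rho$, and holomorphic in $U$ on a ball $\mathfrak B$ about $U_1$.

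We claim that for some $U\in\mathfrak B$ the numbers $\lambda_x(\rho_1,U)$ and $\lambda_y(\rho_1,U)$ are linearly independent over $\R$. Suppose not. Then either $\lambda_y(\rho_1,\cdot)$ vanishes identically, or $\lambda_x/\lambda_y$ is real wherever it is defined. In the second case the ratio is meromorphic and real on each complex line through a point where $\lambda_y\neq0$, so it is constant. In either case there is a fixed $\nu\in\R^2\setminus\{0\}$ with
\[
\nu\cdot\nabla_\rho\lambda(\rho_1,U)=0\qquad\text{for all }U\in\mathfrak B .
\]
Apply this to the small translates of $U_1$. Translation covariance gives $\nu\cdot\nabla_\rho\lambda(\rho,U_1)=0$ for $\rho$ near $\rho_1$. So $\lambda(\cdot,U_1)$ is constant along a segment through $\rho_1$. For the datum $-U_1/\lambda(\rho_1,U_1)$, the function $\tau$ then vanishes on that segment. By analyticity it vanishes on a whole line. This contradicts the compactness of the singular set, and proves the claim.

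Take $U_2$ as in the claim, and put $\lambda_2\coloneqq\lambda(\rho_1,U_2)$. The map $\rho\mapsto\lambda(\rho,U_2)$ is a local diffeomorphism at $\rho_1$. It therefore takes a small circle about $\rho_1$ to a curve with winding number $\pm1$ about $\lambda_2$. The winding number is the same for all $U$ near $U_2$. For each such $U$ we have $\lambda(\rho,U)=\lambda_2$ at some $\rho$ inside the circle. So the data $-U/\lambda_2$, which fill an open set, are all singular at time $t_0$.\qed
\end{proof}

For quaternionic matrices, by contrast, every singularity can be removed. This includes those on the boundary of $\fM$, and it is the boundary that yields openness.

\begin{lemma}[Quaternionic matrices]\label{lem:quat}
The condition $\Sigma(U)=\emptyset$ is open in $C_c^\infty(\Omega;M_n(\HH))$. For every $U$ in this space there is a finite-dimensional real subspace $\cV$ such that $\Sigma(U+W)=\emptyset$ for almost every small $W\in\cV$.
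\end{lemma}
\begin{proof}
If $\Sigma(U)=\emptyset$, then $\cG_\mu$ and $(\id+\cG_\mu U)^{-1}$ are bounded on all of $\fM$, by Lemma~\ref{lem:G}. A Neumann series gives openness.

Now let $U$ be arbitrary, and let $\cH=L^2(K;\HH^n)$ with its real inner product. A \emph{null triple} for $U$ is a triple $(\mu,\Psi,\Phi)$ with $\mu\in\fM$ and with unit vectors $\Psi\in\mathcal N$ and $\Phi\in\mathcal N^*$. If $U_k\to U$ uniformly, then any sequence of null triples for the $U_k$ has a subsequence that converges to a null triple for $U$. Indeed, the $\mu_k$ are bounded by Lemma~\ref{lem:G}, and the relations $\Psi_k=-\cG_{\mu_k}U_k\Psi_k$ and $\Phi_k=-\cG_{\mu_k}^*U_k^{\mathrm T}\Phi_k$ give compactness. In particular, the set of null triples for $U$ is compact.

Given a null triple, Lemma~\ref{lem:null} provides a point $\omega$ of a free segment at which neither $\Psi$ nor $\Phi$ vanishes. Choose $M\in M_n(\HH)$ with $M\Psi(\omega)=\Phi(\omega)$. If $W$ is $M$ times a narrow bump function at $\omega$, then $\langle\Phi,W\Psi\rangle>0$. This inequality persists for nearby triples. Finitely many such $W$ therefore span a space $\cV$ with the following property:
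\begin{equation}\label{eq:trans}
\text{for each null triple, the functional $W\mapsto\langle\Phi,W\Psi\rangle$ is non-zero on $\cV$.}
\end{equation}
By the subsequence property, \eqref{eq:trans} also holds for the null triples of $U+W$, for all $W$ in some open ball $\cV_0$ about the origin of $\cV$.

Let $\fM'$ be either the manifold $\{\ep>0\}$ or the manifold $\{\ep=0,\ \beta<0\}$. By Remark~\ref{rmk:smooth} these two cover all singular parameters, and the map
\[
\mathcal F\colon\cV_0\times\fM'\times(\cH\setminus\{0\})\to\cH,\qquad\mathcal F(W,\mu,\Psi)\coloneqq\Psi+\cG_\mu(U+W)\Psi,
\]
is smooth. Its derivative in $\Psi$ is Fredholm of index zero. At a zero of $\mathcal F$, suppose $\chi$ is orthogonal to the range of the full derivative. Then $\Phi=\cG_\mu^*\chi$ lies in the space $\mathcal N^*$ for $U+W$. By \eqref{eq:pair}, $\langle\Phi,W'\Psi\rangle=0$ for all $W'\in\cV$. Now \eqref{eq:trans} forces $\Phi=0$, and hence $\chi=0$.

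So $\mathcal F^{-1}(0)$ is a second countable smooth manifold of dimension $\dim\cV+\dim\fM'$. By Sard's theorem, almost every $W\in\cV_0$ is a regular value of its projection to $\cV_0$. The fibre over such a $W$ is either empty or a manifold of dimension $\dim\fM'\leqslant3$. However, $\cG_\mu$ and $U+W$ commute with right multiplication by quaternions. If the fibre contains $(\mu,\Psi)$, it therefore contains the four-dimensional manifold $\{(\mu,\Psi q):q\in\HH\setminus\{0\}\}$. So the fibre is empty. Applying this to both choices of $\fM'$ completes the proof.\qed
\end{proof}

\begin{lemma}[Decay]\label{lem:decay}
If $\Sigma(U)=\emptyset$, then the solution is global and satisfies \eqref{eq:decay}.
\end{lemma}
\begin{proof}
The solution is global by Theorem~\ref{thm:Cauchy}. The operator $M\coloneqq U(\id+\cG_\mu U)^{-1}$ is bounded uniformly on $\fM$. So $|g|\leqslant C\|A\|^2\leqslant C\ep^{2/3}$, which is the first estimate.

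Put $r\coloneqq\ep^{-2/3}w$ and $A'\coloneqq\ep^{2/3}\Ai'(r)$. Differentiate the first formula in \eqref{eq:g}, using $\Gamma_x=-\phi\psi U$, $A_x=-A'$ and $\theta_x=-\ep(y'-y)$. The terms proportional to $y$ cancel, leaving
\[
g_x=-\langle A',MA\rangle-\langle A,MA'\rangle+\ep\langle A,(y'M-My')A\rangle+g^2 .
\]
For $\ep\leqslant1$ the last two terms are $O(\ep^{4/3})$. It remains to show that $\|A\|\,\|A'\|\leqslant C\ep$.

We have $\Ai(r)^2\leqslant C(1+|r|)^{-1/2}$ and $\Ai'(r)^2\leqslant C(1+|r|)^{1/2}$. Also $r=\ell+\ep^{4/3}y'^2$, where $\ell$ is an affine function of $\omega$. Let $\Lambda\coloneqq1+\sup_K|\ell|$. The integral $\int_K|\ell|^{-1/2}$ is bounded over all affine $\ell$ with $\sup_K|\ell|=1$. By scaling, $\int_K(1+|r|)^{-1/2}\leqslant C\Lambda^{-1/2}$. Hence $\|A\|^2\leqslant C\ep^{2/3}\Lambda^{-1/2}$ and $\|A'\|^2\leqslant C\ep^{4/3}\Lambda^{1/2}$, as required.\qed
\end{proof}

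\begin{proof}[of Theorem~\ref{thm:three}]
The three hypotheses are mutually exclusive and exhaustive. Choose linear maps $\iota_j$ from the factors into $\cA$ such that $\pi_j\iota_j=\id$ and $\pi_k\iota_j=0$ for $k\neq j$. Real scalar data have $T^*=\infty$, as we show in \ref{app:real}. With Lemma~\ref{lem:factors} this proves (a).

For (c), Lemma~\ref{lem:real} or Lemma~\ref{lem:complex} gives a non-empty open set of data in one factor with $T^*\leqslant T$. Its preimage under $\pi_j$ is non-empty and open in $\cD$, and Lemma~\ref{lem:factors} applies.

For (b), data that blow up are supplied by Lemmas~\ref{lem:exist} and \ref{lem:factors}. Let $\mathcal U$ be the set of data with $\Sigma(\pi_jU)=\emptyset$ for every quaternionic factor. These data have global solutions, and $\mathcal U$ is open by Lemma~\ref{lem:quat}. For density, take $\cV=\bigoplus_j\iota_j\cV_j$, where $\cV_j$ is the space that Lemma~\ref{lem:quat} provides for $\pi_jU$, and apply Fubini's theorem. If all the factors are quaternionic, then $\Sigma(U)=\emptyset$ on $\mathcal U$, and Lemma~\ref{lem:decay} gives \eqref{eq:decay}.\qed
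\end{proof}

\section{Non-commutative lifted mKP equations}\label{sec:mKP}
Blower and Malham~\cite{BM} found the Miura transformation $2g^+_x=f+g^2+g_x$. Our observation is that it becomes invertible when it is paired with its image under $g\mapsto-g$.

\begin{proof}[of Theorem~\ref{thm:mKP}]
Put $v\coloneqq f+g^2$ and $s\coloneqq\pa_x^{-1}v$, so that $g^\pm=\frac12(s\pm g)$ and $\mathrm Dv=s_y$. The two KP equations for $g^\pm$ are equivalent to their difference together with the $x$-derivative of their sum. These read
\begin{align}
\mathrm Dg_y&=\tfrac13(g_t-g_{xxx})+\{g_x,v\}+\pa_x^{-1}\bigl([g_y,v]+[s_y,g_x]\bigr),\label{eq:diff}\\
s_{yy}&=\tfrac13(v_t-v_{xxx})+(v^2+g_x^2)_x+[s_y,v]+[g_y,g_x].\label{eq:sum}
\end{align}
Equation \eqref{eq:l1} says that $h=\pa_x^{-1}(g_y-[g,v])$. Differentiating in $y$ and integrating by parts in $x$, we get
\[
h_y=\mathrm Dg_y-[g,s_y]-\pa_x^{-1}\bigl([g_y,v]+[s_y,g_x]\bigr).
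\]
Hence, given \eqref{eq:l1}, equation \eqref{eq:l2} is equivalent to \eqref{eq:diff}.

The left side of \eqref{eq:l3} is $s_{yy}$. On the right side, substitute $f=v-g^2$, and eliminate $h_x$ and $h_y$ by \eqref{eq:l1} and \eqref{eq:l2}. The terms in $\{g,g_t-g_{xxx}\}$ cancel, as do those in $[g^2,s_y]$. What remains is the right side of \eqref{eq:sum} plus
\[
\{g,\{g_x,v\}\}-\{\{g,g_x\},v\}+[g_x,[g,v]],
\]
and this expression vanishes in any associative algebra. So, given \eqref{eq:l1} and \eqref{eq:l2}, equation \eqref{eq:l3} is equivalent to \eqref{eq:sum}. This proves the first assertion.

The inverse transformation is $g=g^+-g^-$ and $f=g^+_x+g^-_x-g^2$. The remaining assertions are Theorems~\ref{thm:Cauchy} and \ref{thm:three} for the algebra $\cA\oplus\cA$, which has the same types of factor as $\cA$.\qed
\end{proof}

\begin{remark}
The admissible data include all $g_0,f_0\in C_c^\infty(\R^2;\cA)$. The solutions in \cite[Theorem~2]{BM} are those for which $g^+$ and $g^-$ have scattering kernels $p$ and $-p$. By Theorem~\ref{thm:mKP}, the two kernels may be chosen independently. The Lax pairs of the two KP equations, whose spatial operators are $\pa_y-\pa_x^2+f+g^2\pm g_x$, together give the Lax formulation sought in item (8) of \cite[Section~5]{BM}.
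\end{remark}

\section{Discussion}\label{sec:discussion}
We end with two consequences of the theorems and two limitations.

(1) \emph{Quaternionic regularisation:} Real and complex matrices are quaternionic matrices. So a datum from Theorem~\ref{thm:three}(c), whose blow-up survives all small perturbations in $M_n(\R)$ or $M_n(\CC)$, is nevertheless a $C^\infty$ limit of $M_n(\HH)$-valued data with global decaying solutions.

(2) \emph{Continuation after blow-up:} By Theorem~\ref{thm:Cauchy}(i), the solution continues meromorphically to all $t>0$. By Lemma~\ref{lem:G}, its real singularities lie in a compact set on each bounded time interval.

(3) \emph{Size of the exceptional set:} The dimension count in Lemma~\ref{lem:quat} suggests that the quaternionic data that blow up form a hypersurface. We have proved that this set is non-empty and nowhere dense, but not that its codimension is exactly one.

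(4) \emph{Other data and equations:} We have treated only compactly supported $u_0$, forward in time. We have not treated data with soliton tails, nor the log-potential mKP equation of \cite{BM}, for which the invertibility of the field is a further issue.

\section{Declarations}
This work is entirely analytical. It involves no data sets or numerical computations.

\appendix

\section{Addendum to proof of Theorem~\ref{thm:Cauchy}}\label{app:alg}
We verify the equation for $g$ by the Grammian calculus of Gilson and Nimmo~\cite{GN}, which is the counterpart of the P\"oppe product used in \cite{BM}. Write $\psi=\psi(x)$ and $\phi=\phi(x)$. The linear equations for $\psi$ and $\phi$ give
\[
\Pi_x=\phi\psi,\qquad\Pi_y=\phi\psi_x-\phi_x\psi,\qquad\Pi_t=4(\phi\psi_{xx}-\phi_x\psi_x+\phi_{xx}\psi).
\]
Where $\tau\neq0$, set $g_{ij}\coloneqq(\pa_x^i\psi)U\Gamma^{-1}(\pa_x^j\phi)$, so that $g=g_{00}$. Since $\pa\Gamma^{-1}=\Gamma^{-1}(\pa\Pi)U\Gamma^{-1}$ for each derivative $\pa$, we have
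\begin{align*}
\pa_xg_{ij}&=g_{i+1,j}+g_{i,j+1}+g_{i0}g_{0j},\\
\pa_yg_{ij}&=g_{i+2,j}-g_{i,j+2}+g_{i0}g_{1j}-g_{i1}g_{0j},\\
\pa_tg_{ij}&=4\bigl(g_{i+3,j}+g_{i,j+3}+g_{i0}g_{2j}-g_{i1}g_{1j}+g_{i2}g_{0j}\bigr).
\end{align*}
With $a\coloneqq g_{10}$ and $b\coloneqq g_{01}$, these yield
\begin{align*}
g_x&=a+b+g^2,\qquad a_x=g_{20}+g_{11}+ag,\qquad b_x=g_{11}+g_{02}+gb,\\
g_y&=g_{20}-g_{02}+ga-bg,\qquad g_t=4(g_{30}+g_{03}+gg_{20}-ba+g_{02}g),\\
(a-b)_y&=g_{30}-g_{21}-g_{12}+g_{03}+a^2+b^2-\{g,g_{11}\},\\
g_{xx}&=g_{20}+2g_{11}+g_{02}+ag+gb+\{g,g_x\},\\
g_{xxx}&=g_{30}+3g_{21}+3g_{12}+g_{03}+g_{20}g+2ab+gg_{02}\\
&\quad+a_xg+ag_x+g_xb+gb_x+2g_x^2+\{g,g_{xx}\}.
\end{align*}
The first two lines give $(a-b)_x=g_y-[g,g_x]$. So $X\coloneqq(a-b)_y+[g,g_y]$ satisfies
\begin{equation}\label{eq:X}
X_x=g_{yy}-2[g_y,g_x].
\end{equation}
In $g_t-g_{xxx}+6g_x^2-3X$, all the terms containing some $g_{ij}$ with $i+j\geqslant2$ cancel. The remainder is
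\begin{multline*}
4g_x^2-4ba-2ab-3a^2-3b^2-ag^2-g^2b-ag_x-g_xb\\-\bigl\{g,ag+gb+\{g,g_x\}\bigr\}-3[g,ga-bg],
\end{multline*}
and it vanishes on inserting $g_x=a+b+g^2$. Thus $3X=g_t-g_{xxx}+6g_x^2$. Together with \eqref{eq:X}, this proves the equation in Theorem~\ref{thm:Cauchy}(i).

As $x\to-\infty$, we have $\Gamma\to\id+\cC U$, and every $g_{ij}$ decays faster than any exponential. For $t<T^*$ we may therefore integrate \eqref{eq:X} from $-\infty$, which gives the equation in \eqref{eq:KP}.

\section{Real scalar data}\label{app:real}
We show that $T^*=\infty$ for $u_0\in C_c^\infty(\R^2;\R)$. For $\kappa\geqslant0$, let $\mathcal S_\kappa(t)$ be the Fourier multiplier with symbol $\exp\bigl(t(\xi^3-3\eta^2/\xi)\bigr)$, where $\xi=\kappa+\ri k$. For $t\geqslant0$ its norm on $L^2$ is at most $\re^{\kappa^3t}$, and $\mathcal S_\kappa(t)\to\mathcal S_0(t)$ strongly as $\kappa\downarrow0$.

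We use Bourgain's theorem~\cite{Bourgain} in the following form; also see \cite{MST}. For real $u_0\in H^3(\R^2)$, there is $u_{\mathrm B}\in C([0,\infty);H^3(\R^2))$ that satisfies
\begin{equation}\label{eq:Duh}
u(t)=\mathcal S_0(t)u_0-6\int_0^t\mathcal S_0(t-s)\,(u^2)_x(s)\,\rd s .
\end{equation}

Fix $T<T^*$ and let $u\coloneqq g_x$, so that $u_t=u_{xxx}+3\pa_x^{-1}u_{yy}-6(u^2)_x$. By \eqref{eq:bound}, $u$ and $u_x$ are bounded on $[0,T]$, and $\re^{-\kappa x}u\in L^\infty(0,T;H^k)$ for all $\kappa>0$ and all $k$. The energy estimate, with one integration by parts in the term containing $uu_xu_{xx}$, gives
\[
\frac{\rd}{\rd t}\|\re^{-\kappa x}\pa_x^ju\|^2\leqslant C\bigl(1+\|u\|_{L^\infty}+\|u_x\|_{L^\infty}\bigr)\|\re^{-\kappa x}\pa_x^ju\|^2
\]
for $j=0,1$, uniformly in $0<\kappa\leqslant1$. Letting $\kappa\downarrow0$, we find that $u,u_x\in L^\infty(0,T;L^2)$.

The function $\re^{-\kappa x}u$ satisfies the Duhamel formula for $\mathcal S_\kappa$. Since $\re^{-\kappa x}\leqslant1+\re^{-x}$, dominated convergence as $\kappa\downarrow0$ shows that $u$ satisfies \eqref{eq:Duh}.

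Put $v\coloneqq u-u_{\mathrm B}$. The group $\mathcal S_0$ is unitary, and $((u+u_{\mathrm B})v)_x\in L^\infty(0,T;L^2)$. Hence
\[
\frac{\rd}{\rd t}\|v\|^2=-12\bigl\langle((u+u_{\mathrm B})v)_x,v\bigr\rangle=-6\iint(u+u_{\mathrm B})_x\,v^2\,\rd x\,\rd y\leqslant C\|v\|^2 .
\]
So $u=u_{\mathrm B}$ for all $t<T^*$. As $u_{\mathrm B}$ is bounded on bounded time intervals, Theorem~\ref{thm:Cauchy}(iii) shows that $T^*=\infty$.

\begin{thebibliography}{99}
\bibitem{ABF} M.J. Ablowitz, D. Bar Yaacov, A.S. Fokas, On the inverse scattering transform for the Kadomtsev--Petviashvili equation, Stud. Appl. Math. 69 (1983) 135--143.
\bibitem{AN} S. Agmon, L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, Comm. Pure Appl. Math. 20 (1967) 207--229.
\bibitem{AH} J.E. Avron, I.W. Herbst, Spectral and scattering theory of Schr\"odinger operators related to the Stark effect, Comm. Math. Phys. 52 (1977) 239--254.
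\bibitem{Birnir} B. Birnir, An example of blow-up, for the complex KdV equation and existence beyond the blow-up, SIAM J. Appl. Math. 47 (1987) 710--725.
\bibitem{BM} G. Blower, S.J.A. Malham, Direct linearisation of the non-commutative Kadomtsev--Petviashvili equations, arXiv:2412.01686.
\bibitem{BM2} G. Blower, S.J.A. Malham, The noncommutative KP hierarchy and its solution via descent algebra, arXiv:2510.01352.
\bibitem{BM3} G. Blower, S.J.A. Malham, Linear systems, determinants and solutions of the Kadomtsev--Petviashvili equation, arXiv:2512.15245.
\bibitem{BCR} A. Borodin, I. Corwin, D. Remenik, Multiplicative functionals on ensembles of non-intersecting paths, Ann. Inst. H. Poincar\'e Probab. Statist. 51 (2015) 28--58.
\bibitem{Bourgain} J. Bourgain, On the Cauchy problem for the Kadomtsev--Petviashvili equation, Geom. Funct. Anal. 3 (1993) 315--341.
\bibitem{Chen} X. Chen, Scattering for the KP-II equation, arXiv:2610.13753.
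\bibitem{CKSS} J. Cobb, A. Kasman, A. Serna, M. Sparkman, Quaternion-valued breather soliton, rational, and periodic KdV solutions, arXiv:1911.04861.
\bibitem{DS} D. Dai, H.-H. Sheng, Fredholm determinant solutions to the modified KP hierarchy and 2D Toda lattice: isospectral and non-isospectral reductions, arXiv:2609.37421.
\bibitem{Dyson} F.J. Dyson, The threefold way. Algebraic structure of symmetry groups and ensembles in quantum mechanics, J. Math. Phys. 3 (1962) 1199--1215.
\bibitem{GN} C.R. Gilson, J.J.C. Nimmo, On a direct approach to quasideterminant solutions of a noncommutative KP equation, J. Phys. A 40 (2007) 3839--3850.
\bibitem{GR} S. Grudsky, A. Rybkin, Soliton theory and Hankel operators, SIAM J. Math. Anal. 47 (2015) 2283--2323.
\bibitem{MQR} K. Matetski, J. Quastel, D. Remenik, The KPZ fixed point, Acta Math. 227 (2021) 115--203.
\bibitem{Mizumachi} T. Mizumachi, Stability of line solitons for the KP-II equation in $\R^2$, Mem. Amer. Math. Soc. 238 (2015), no.~1125.
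\bibitem{MST} L. Molinet, J.-C. Saut, N. Tzvetkov, Global well-posedness for the KP-II equation on the background of a non-localized solution, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011) 653--676.
\bibitem{NW} J. von Neumann, E. Wigner, \"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen, Phys. Z. 30 (1929) 467--470.
\bibitem{Okounkov} A. Okounkov, Generating functions for intersection numbers on moduli spaces of curves, Int. Math. Res. Not. (2002) 933--957.
\bibitem{Poppe} C. P\"oppe, General determinants and the $\tau$ function for the Kadomtsev--Petviashvili hierarchy, Inverse Problems 5 (1989) 613--630.
\bibitem{PS} M. Pr\"ahofer, H. Spohn, Scale invariance of the PNG droplet and the Airy process, J. Stat. Phys. 108 (2002) 1071--1106.
\bibitem{QR} J. Quastel, D. Remenik, KP governs random growth off a 1-dimensional substrate, Forum Math. Pi 10 (2022) e10.
\bibitem{QRod} J. Quastel, C.A. Rodriguez, Airy path integral representation for the Kadomtsev--Petviashvili equation, arXiv:2611.31500.
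\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics I: Functional Analysis, Academic Press, 1980.
\bibitem{Rod} C.A. Rodriguez, Non-abelian Hirota--Miwa equations for the KPZ universality class, arXiv:2608.02772.
\bibitem{ZS} V.E. Zakharov, A.B. Shabat, A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem I, Funct. Anal. Appl. 8 (1974) 226--235.
\end{thebibliography}

\end{document}
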